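\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ga}{\varGamma}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[A short construction of bubbling solutions]{A short construction of bubbling solutions for nonlocal elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

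\begin{abstract}
We give a short proof of a theorem of D\'avila, L\'opez R\'ios and Sire: stable critical sets of a function built from the Green and Robin functions produce multi-bubble solutions of $A^s_\Omega u=u^{\frac{n+2s}{n-2s}\pm\ep}$. One argument covers both signs, all $n>2s$, and both the spectral and the restricted fractional Laplacian. The gradient of the reduced functional is given by an exact Pohozaev formula, whose limit follows from dominated convergence. No extension problem, projected bubble, weighted norm or energy expansion is needed, nor any estimate on the derivatives of the correction term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the nearly critical problem
\begin{equation}\label{problem}
 \left\{
 \begin{aligned}
  A^s_\Omega u&=u^{q},\ u>0 &&\text{in }\Omega,\\
  u&=0 &&\text{on }\Sigma,
 \end{aligned}
 \right.
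 \qquad q=p\pm\ep,\quad p=\frac{n+2s}{n-2s}.
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, $0<s<1$, $n>2s$, and $\ep>0$ is small. The pair $(A^s_\Omega,\Sigma)$ is either of the two described below.

When $s=1$, blow-up below the critical exponent was analyzed by Rey \cite{Re1990,Re1999}, Han \cite{Ha}, and Bahri, Li and Rey \cite{BLR}. Solutions above it were built by del Pino, Felmer and Musso \cite{dPFM1,dPFM2}. For $s<1$, Choi, Kim and Lee \cite{CKL} constructed multi-bubble solutions for the spectral operator and $q=p-\ep$. D\'avila, L\'opez R\'ios and Sire \cite{DLS} then treated both operators and both signs. The converse question, how a given subcritical family blows up, is studied in \cite{CK,DIS}. Our aim is a simpler proof of the main theorem of \cite{DLS}, Theorem~1.2 there.

\subsubsection*{The spectral Laplacian}
$A^s_\Omega$ is the $s$-th power of the Dirichlet Laplacian of $\Omega$, and $\Sigma=\partial\Omega$.

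\subsubsection*{The restricted fractional Laplacian}
$A^s_\Omega$ is the Fourier multiplier $(-\Delta)^s$ acting on functions that vanish on $\Sigma=\R^n\setminus\Omega$.

\medskip

Put $\nu=n-2s$, and let $\Ga(x)=a_{n,s}|x|^{-\nu}$ be the fundamental solution of $(-\Delta)^s$. For the right constant $b_{n,s}>0$, the bubbles
\[
 w(x)=b_{n,s}(1+|x|^2)^{-\nu/2},\qquad
 w_{\lambda,\xi}(x)=\lambda^{-\nu/2}\,w\Big(\frac{x-\xi}{\lambda}\Big)
\]
satisfy $w_{\lambda,\xi}=\Ga*w_{\lambda,\xi}^p$, see \cite{Lieb}. We set
\[
 \omega=\frac1{p+1}\int_{\R^n}w^{p+1},\qquad
 \beta=\omega\Big(\int_{\R^n}w^p\Big)^{-2}.
\]
Let $G$ be the Green function of $A^s_\Omega$ and $H(x,y)=\Ga(x-y)-G(x,y)$ its regular part. Fix $m\ge1$. On the open set
\[
 \U=\{a=(\xi,\Lambda)\in\Omega^m\times(0,\infty)^m:\ \xi_i\ne\xi_j\text{ for }i\ne j\}
\]
define, with the same sign as in \eqref{problem},
\[
 \Psi(a)=\frac12\sum_{i}H(\xi_i,\xi_i)\Lambda_i^2-\sum_{i<j}G(\xi_i,\xi_j)\Lambda_i\Lambda_j\pm\sum_i\log\Lambda_i .
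\]
The following notion goes back to Y.Y.~Li \cite{Li}.

\begin{definition}\label{stable}
Let $\A$ be a set of critical points of $\Psi$, relatively compact in $\U$. It is \emph{stable} if to each small $d>0$ there corresponds $\delta>0$ with this property: every $\Phi\in C^1(\U)$ such that
\[
 |\Phi-\Psi|+|\nabla\Phi-\nabla\Psi|<\delta\quad\text{on }\{\dist(\cdot,\A)\le d\}
\]
has a critical point at distance less than $d$ from $\A$.
\end{definition}

\begin{theorem}\label{main}
Let $\A$ be a stable critical set of $\Psi$. For every small $\ep>0$ there are a point $a_\ep=(\xi_\ep,\Lambda_\ep)\in\U$ and a solution $u_\ep$ of \eqref{problem} such that $\dist(a_\ep,\A)\to0$ as $\ep\to0$ and, uniformly in $\Omega$,
\begin{equation}\label{profile}
 u_\ep=\sum_{i=1}^m w_{\delta_{i\ep},\xi_{i\ep}}+O\big(\ep^{1/2}|\log\ep|\big),
 \qquad \delta_{i\ep}=(\beta\Lambda_{i\ep}^2\,\ep)^{1/\nu}.
\end{equation}
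In particular, up to subsequences, $a_\ep\to(\xi,\Lambda)\in\overline\A$, and $u_\ep$ blows up at each $\xi_i$ and tends to zero uniformly away from these points.
\end{theorem}

\begin{remark}
In \cite{DLS} the conclusion is worded ``for every point'' of $\A$. The argument given there, which applies Definition~\ref{stable} to the reduced functional, yields convergence to the set $\A$, as above. The result is likewise stated for some point of $\A$ in \cite[Theorem~1.7]{CKL}, and it is quoted in that form from \cite{CKL,DLS} in \cite[Theorem~A]{CK}.

A prescribed point $a$ is the limit of a whole family whenever $\{a\}$ is itself stable, for instance when $a$ is nondegenerate. We make no claim about an arbitrary prescribed point of $\A$, and the hypothesis carries no information on it. Indeed, a stable set stays stable when any critical point is added to it, even one that a small perturbation destroys, like $t=0$ for $t^3$.
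\end{remark}

\subsubsection*{The subcritical case, one-bubble solutions}
We also recover \cite[Theorem~1.4]{DLS}.

\begin{corollary}\label{onebubble}
If $q=p-\ep$, problem \eqref{problem} has solutions of the form \eqref{profile} with $m=1$, whose centers approach the set of absolute minima of the Robin function $H(\xi,\xi)$.
\end{corollary}

The other application in \cite{DLS}, to two supercritical bubbles, adds a finite-dimensional min-max argument to the reduction. We do not revisit that argument.

\subsubsection*{The method}
The proofs in \cite{CKL,DLS} pass to the Caffarelli--Silvestre extension, project the bubbles and expand their energy. They must then show that the correction term does not change this expansion in the $C^1$ sense. This step is delicate, since a derivative in $\xi$ costs a factor $\ep^{-1/\nu}$; compare the extra work needed in \cite{Re1999} when $s=1$ and $n=3$. We keep the Lyapunov--Schmidt scheme and remove these steps, by means of three observations.

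\begin{enumerate}
\item After dilation, the plain sum of bubbles solves the integral equation up to $O(\ep)$ in $L^\infty$, and each bubble is at least of size $\ep$ on the whole domain. So the unweighted norm already gives all the decay we need.
\item Up to $o(1)$, the linearized operator is a product of $m$ invertible one-bubble operators.
\item If the orthogonality conditions are translates and dilates of fixed test functions, the gradient of the reduced functional is \emph{exactly} a Pohozaev expression, formula \eqref{exact}. It carries an explicit factor $\ep$ and contains no derivative of the solution.
\end{enumerate}

Several ingredients are borrowed. The dilation and the scheme are those of \cite{dPFM1,dPFM2,DLS}, and truncated orthogonality conditions appear in \cite{dPKM}. The nondegeneracy of $w$ and its proof on the sphere are due to D\'avila, del Pino and Sire \cite{DdPS}; we include the short proof. Identities of Pohozaev type locate blow-up points in \cite{Ha,CK}. They are used inside a reduction by Peng, Wang and Yan \cite{PWY}, and for the fractional Laplacian in \cite{GLN}. In those two works they replace the derivatives of the reduced functional. Here they compute these derivatives, which preserves the gradient structure that Definition~\ref{stable} requires. The kernel \eqref{deformation} is the analogue for $\Ga$ of the deformation kernel of Djitte, Fall and Weth \cite{DFW}.

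Section~2 collects the linear facts we need, and Section~3 estimates the error of the approximation. The reduction is carried out in Section~4, and the gradient of the reduced functional is computed in Section~5. Section~6 concludes the proofs.

\section{Preliminary results}

Extend $G$ by zero to $\R^n\times\R^n$, keep the relation $H=\Ga-G$, and write $Gf(x)=\int G(x,y)f(y)\di y$. We use the following classical facts; see \cite{AD} for the spectral operator and \cite{La,Bo} for the restricted one. The kernel $G$ is symmetric, and $0<G\le\Ga$ in $\Omega\times\Omega$. For bounded $f$, the function $u=Gf$ is continuous in $\R^n$ and solves $A^s_\Omega u=f$ in $\Omega$, $u=0$ on $\Sigma$. For $x,y\in\Omega$ we have, in the spectral and the restricted case respectively,
\begin{equation}\label{Hformulas}
 H(x,y)=c_s\int_0^\infty t^{s-1}e(t,x,y)\di t,\qquad
 H(x,y)=\int\Ga(z-y)\di P_x(z).
\end{equation}
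Here $e>0$ is the heat kernel of $\R^n$ minus the Dirichlet heat kernel of $\Omega$. The $s$-harmonic measure $P_x$ is a probability measure on $\R^n\setminus\Omega$, which tends weakly to the Dirac mass at $x_0$ as $x\to x_0\in\partial\Omega$. In the restricted case $f=H(\cdot,y)$ has the mean value property
\begin{equation}\label{mean}
 f(x)=c_{n,s}\int_{|z|>t}\frac{t^{2s}f(x+z)}{(|z|^2-t^2)^s|z|^n}\di z,\qquad 0<t<\dist(x,\R^n\setminus\Omega).
\end{equation}

\begin{lemma}\label{green}
$H\in C^1(\Omega\times\Omega)$. If $Q\subset\Omega$ is compact, then $H$ is bounded on $Q\times\R^n$ and $\nabla_xH$ is bounded on $Q\times\Omega$.
\end{lemma}

\begin{proof}
We show that the $x$-derivatives of $H$ of order at most two are bounded on $Q\times\Omega$ for every $Q$. This suffices. Indeed, $H=\Ga$ when $y\notin\Omega$. By symmetry $H$ is locally Lipschitz in $\Omega\times\Omega$, and then $\nabla_xH$ is continuous as a locally uniform limit of difference quotients.

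In the spectral case, fix $x\in Q$. Then $e$ solves the heat equation in $(t,y)$, with zero initial data and with boundary data bounded by a constant depending on $Q$. Also $e\le(4\pi t)^{-n/2}$. Hence $e\le C(1+t)^{-n/2}$ for $x\in Q$, $y\in\Omega$. Extended by zero to $t\le0$, $e$ solves the heat equation in $(t,x)\in\R\times\Omega$, so interior estimates give the same bound for its $x$-derivatives. Since $n>2s$, we may integrate in \eqref{Hformulas}.

In the restricted case, average \eqref{mean} in $t$ against a smooth probability density $\theta$ with compact support in $(0,\dist(Q,\partial\Omega))$. Near $Q$ this gives $f=\vartheta*f$, where
\[
 \vartheta(z)=c_{n,s}|z|^{1-n}\int_0^1\theta(|z|\tau)\,\tau^{2s}(1-\tau^2)^{-s}\di\tau .
\]
The function $\vartheta$ is smooth, and it is $O(|z|^{-n-2s})$ at infinity together with its derivatives. As $0\le f\le\Ga(\cdot-y)$, the claim follows.
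\end{proof}

We also use the interior regularity of Riesz potentials, which follows from \cite[Propositions~2.8 and~2.9]{Si} after a cutoff.

\smallskip
\noindent\textbf{(R)} Let $f$ be bounded with compact support, and of class $C^\gamma$ in an open set, $0\le\gamma<1$ (no condition if $\gamma=0$). Then $\Ga*f$ is of class $C^{\gamma'}$ in that set for all $\gamma'<\min\{\gamma+2s,2\}$.

\begin{lemma}\label{riesz}
The function $g=\Ga*w^{p-1}$ is bounded and vanishes at infinity. The operator $\phi\mapsto\Ga*(w^{p-1}\phi)$ is compact on $L^\infty(\R^n)$. If $|f_j|\le Cw^{p-1}$ and $f_j\to0$ pointwise, then $\|\Ga*f_j\|_\infty\to0$.
\end{lemma}

\begin{proof}
Choose $\max\{1,\frac n{4s}\}<t_1<\frac n{2s}<t_2<\infty$. Since $w^{p-1}\le C(1+|x|)^{-4s}$, we have $w^{p-1}\in L^{t_1}\cap L^{t_2}$. Splitting at $|x|=1$, we have $\Ga\in L^{t_1'}+L^{t_2'}$. Convolutions of functions in conjugate spaces are bounded and vanish at infinity, which is the first claim. The image of the unit ball is dominated by $g$, and it is equicontinuous because translations are continuous in $L^{t_1'}$ and $L^{t_2'}$. This gives compactness. The last claim follows from H\"older's inequality and dominated convergence.
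\end{proof}

Let $z_0=\frac\nu2w+x\cdot\nabla w$ and $z_k=\partial_kw$ for $1\le k\le n$. These functions are linearly independent and $|z_k|\le Cw$. Differentiating the equation of $w_{\lambda,\xi}$ shows that they solve
\begin{equation}\label{linearized}
 \phi=\Ga*(pw^{p-1}\phi).
\end{equation}

\begin{lemma}[\cite{DdPS}]\label{nondeg}
Every bounded solution of \eqref{linearized} is a linear combination of $z_0,\dots,z_n$.
\end{lemma}

\begin{proof}
Let $\sigma:\R^n\to S^n$ be the inverse stereographic projection. Its Jacobian is a multiple of $w^{p+1}$, and $\Ga(x-y)$ is a multiple of $w(x)w(y)|\sigma(x)-\sigma(y)|^{-\nu}$. Define $f$ by $f\circ\sigma=\phi/w$. Then $f\in L^1(S^n)$, because $w^p$ is integrable. Equation \eqref{linearized} becomes $f=pSf$, where the kernel of $S$ is a multiple of $|\cdot-\cdot|^{-\nu}$. Moreover $S1=1$, because $w=\Ga*w^p$. By the Funk--Hecke formula (see \cite{FL}), $S$ multiplies the spherical harmonics of degree $\ell$ by
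\[
 \prod_{j=0}^{\ell-1}\frac{2j+n-2s}{2j+n+2s}.
\]
This number decreases strictly with $\ell$ and equals $1/p$ for $\ell=1$. So $f$ is a spherical harmonic of degree one, and these form a space of dimension $n+1$.
\end{proof}

\section{Initial approximation}

From now on $a=(\xi,\Lambda)$ ranges over a fixed compact set $K\subset\U$, and $\ep$ is small. All constants and all limits as $\ep\to0$ are uniform in $a\in K$. Put
\[
 \mu=\ep^{1/\nu},\qquad \Omega_\ep=\mu^{-1}\Omega,\qquad G_\ep(x,y)=\ep\,G(\mu x,\mu y)=\Ga(x-y)-\ep H(\mu x,\mu y).
\]
If $v$ is bounded and $v=G_\ep(v_+^q)$, then
\begin{equation}\label{scaling}
 u(x)=\mu^{-2s/(q-1)}\,v(x/\mu)
\end{equation}
satisfies $u=G(u_+^q)$. Since $G>0$, such a $u$ solves \eqref{problem} unless it vanishes identically. We look for $v$ close to
\[
 W=\sum_{i=1}^m w_i,\qquad w_i=w_{\lambda_i,\xi_i'},\qquad \xi_i'=\xi_i/\mu,\qquad \lambda_i=(\beta\Lambda_i^2)^{1/\nu}.
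\]

Fix $r>0$ such that, for all $a\in K$, the balls $B(\xi_i,3r)$ are disjoint and lie in $\Omega$. Let $B_i=B(\xi_i',r/\mu)$. The formula for $w$ and Lemma~\ref{green} give
\begin{gather}
 C^{-1}\ep\le w_i\le C\ \text{ in }\Omega_\ep,\qquad w_i\le C\ep\ \text{ in }\R^n\setminus B_i,\label{size}\\
 0\le G_\ep\le\Ga,\qquad \Ga(x-y)-G_\ep(x,y)\le C\ep\ \text{ for }x\in\R^n,\ y\in B_i.\label{kernel}
\end{gather}
Let $E_i$ be the set of points of $\Omega_\ep$ where $w_i=\max_jw_j$. At any point, at most one bubble exceeds $C\ep$. Together with \eqref{size}, this gives
\begin{equation}\label{dominant}
 w_i\le W\le w_i+C\ep\le Cw_i\ \text{ in }E_i\cup B_i,\qquad W^{\ep}+W^{-\ep}\le C\ \text{ in }\Omega_\ep .
\end{equation}

\begin{lemma}\label{error}
$\|W-G_\ep(W^q)\|_{L^\infty(\R^n)}\le C\ep$.
\end{lemma}

\begin{proof}
Write
\[
 W-G_\ep(W^q)=\sum_i(\Ga-G_\ep)(w_i^p)+G_\ep\Big(\sum_jw_j^p-W^q\Big).
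\]
Use \eqref{kernel} in $B_i$, and $w_i^p\le C\ep w_i^{p-1}$ outside $B_i$. By Lemma~\ref{riesz},
\[
 0\le(\Ga-G_\ep)(w_i^p)\le C\ep\int w_i^p+C\ep\,\Ga*w_i^{p-1}\le C\ep .
\]
In $E_i$, \eqref{dominant} gives
\begin{gather*}
 0\le W^p-\sum_jw_j^p\le W^p-w_i^p\le C\ep w_i^{p-1},\\
 |W^q-W^p|\le C\ep W^p|\log W|\le C\ep w_i^{p-1}.
\end{gather*}
So the remaining term is bounded by $C\ep\sum_i\Ga*w_i^{p-1}\le C\ep$.
\end{proof}

\section{The finite-dimensional reduction}

Fix a radial function $\eta\in C_c^\infty(B(0,1))$ with $\eta\ge0$ and $\eta\not\equiv0$. For $0\le k\le n$ and $1\le i\le m$, set
\[
 \zeta_k=\eta z_k,\qquad \zeta_{ik}(x)=\lambda_i^{\nu/2-n}\,\zeta_k\Big(\frac{x-\xi_i'}{\lambda_i}\Big).
\]
By parity, the matrix $(\int\zeta_kz_l)$ is diagonal, and its diagonal entries are positive. The function $\zeta_{ik}$ is supported in $B_i$, and $\int w_i\zeta_{ik}=\int w\zeta_k$ does not depend on $a$. We write $c\cdot\zeta=\sum_{i,k}c_{ik}\zeta_{ik}$.

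The intermediate problem is to find $(v,c)\in\mathcal X=L^\infty(\R^n)\times\R^{m(n+1)}$ such that
\begin{equation}\label{intermediate}
 F_a(v,c):=\Big(v-G_\ep(v_+^q+c\cdot\zeta),\ \Big(\int v\zeta_{ik}-\int w\zeta_k\Big)_{i,k}\Big)=0 .
\end{equation}
For fixed $\ep$, the map $F$ is of class $C^1$ in $(a,v,c)$, since $q>1$ and $\Omega_\ep$ is bounded. We compare its derivative in $(v,c)$ with the operator
\[
 L(\phi,c)=\Big(\phi-\Ga*(V\phi+c\cdot\zeta),\ \Big(\int\phi\zeta_{ik}\Big)_{i,k}\Big),\qquad V=p\sum_iw_i^{p-1}.
\]

\begin{lemma}\label{inverse}
For small $\ep$, $L$ is invertible on $\mathcal X$ and $\|L^{-1}\|\le C_0$.
\end{lemma}

\begin{proof}
Write $L=I-T_1-\dots-T_m$, where
\[
 T_i(\phi,c)=\Big(\Ga*\Big(pw_i^{p-1}\phi+\sum_kc_{ik}\zeta_{ik}\Big),\ c'\Big).
\]
Here $c'_{ik}=c_{ik}-\int\phi\zeta_{ik}$, and the rows $j\ne i$ of $c'$ are zero.

\emph{Each $I-T_i$ has a uniformly bounded inverse.} The substitution $\phi\mapsto\lambda_i^{\nu/2}\phi(\xi_i'+\lambda_i\,\cdot)$ conjugates $T_i$ to the fixed operator with $\lambda_i=1$ and $\xi_i'=0$. That operator is compact by Lemma~\ref{riesz}, so it suffices to check injectivity. An element of the kernel has $c_{jk}=0$ for $j\neq i$, and
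\[
 \phi=\Ga*\Big(pw^{p-1}\phi+\sum_kc_{ik}\zeta_k\Big),\qquad\int\phi\zeta_k=0\quad(0\le k\le n).
\]
Multiply the first equation by $pw^{p-1}z_l$, integrate, and use \eqref{linearized} for $z_l$. This gives $\sum_kc_{ik}\int\zeta_kz_l=0$ for all $l$, so $c=0$. By Lemma~\ref{nondeg}, $\phi$ is then a combination of the $z_l$, and the second condition forces $\phi=0$.

\emph{$\|T_iT_j\|\to0$ for $i\ne j$.} If $\|(\phi,c)\|\le1$, the first component of $T_j(\phi,c)$ is bounded by $Cg(\cdot-\xi_j')$, and row $i$ of its second component is zero. Therefore
\[
 \|T_iT_j\|\le C\big\|\Ga*\big(w^{p-1}g(\cdot+\xi_i'-\xi_j')\big)\big\|_\infty+C\sum_k\int|\zeta_{ik}|\,g(\cdot-\xi_j').
\]
This tends to zero by Lemma~\ref{riesz}, because $|\xi_i'-\xi_j'|\to\infty$.

Expanding the product, we find $L=(I-T_1)\cdots(I-T_m)+o(1)$ in operator norm. The lemma follows.
\end{proof}

\begin{lemma}\label{derivative}
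For each fixed $M$, we have $\|F_a'(v,c)-L\|\to0$ as $\ep\to0$, uniformly for $\|v-W\|_\infty\le M\ep$.
\end{lemma}

\begin{proof}
Applied to $(\phi,c')$, the difference has second component zero and first component
\[
 (\Ga-G_\ep)(V\phi+c'\cdot\zeta)+G_\ep\big((V-qv_+^{q-1})\phi\big).
\]
Take $\|(\phi,c')\|\le1$. The first term is bounded by $C\sum_i(\Ga-G_\ep)(w_i^{p-1})$. Split the $i$-th integral at $|y-\xi_i'|=R:=\ep^{-1/(2n)}$, and note that $R<r/\mu$. By \eqref{kernel}, it is at most
\[
 C\ep R^n+C\|\Ga*(w^{p-1}1_{\{|y|>R\}})\|_\infty,
\]
which tends to zero by Lemma~\ref{riesz}.

The second term is bounded by $\sum_i\Ga*f_i$, where $f_i=|V-qv_+^{q-1}|\,1_{E_i}$. In $E_i$ we have $|v|\le C_Mw_i$, by \eqref{size} and \eqref{dominant}. Hence $f_i(\xi_i'+\cdot)\le C_Mw^{p-1}$. Also $f_i(\xi_i'+\cdot)\to0$ pointwise, since $q\to p$ and both $v-w_i$ and the other bubbles are $O(\ep)$ in $E_i$. Lemma~\ref{riesz} applies again.
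\end{proof}

\begin{proposition}\label{reduction}
There is $M$ such that, for small $\ep$ and $a\in K$, problem \eqref{intermediate} has a unique solution with $\|(v-W,c)\|\le M\ep$. The map $a\mapsto(v,c)\in\mathcal X$ is of class $C^1$ in the interior of $K$. The functions $v$ and $\rho:=v_+^q+c\cdot\zeta$ vanish outside $\Omega_\ep$, belong to $C^1(\Omega_\ep)$, and satisfy
\begin{equation}\label{decay}
 |\rho|\le CW^p,\qquad v_+^{q+1}\le CW^{p+1}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{error} and \eqref{size} give $\|F_a(W,0)\|\le C_1\ep$. Take $M=3C_0C_1$, and consider the closed ball of radius $M\ep$ about $(W,0)$. By Lemmas~\ref{inverse} and~\ref{derivative}, the derivative of $I-L^{-1}F_a$ has norm at most $1/2$ on this ball. So this map is a contraction of the ball into its interior, and it has a unique fixed point. Moreover, $F_a'$ is invertible there. The implicit function theorem gives a local $C^1$ branch of solutions, which by uniqueness is the one just found.

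Estimate \eqref{decay} follows from $\|(v-W,c)\|\le M\ep$, \eqref{size} and \eqref{dominant}. Finally, $v=G_\ep\rho$, so $v-\Ga*\rho\in C^1(\Omega_\ep)$ by Lemma~\ref{green}. If $v$ is locally $C^\gamma$ in $\Omega_\ep$ with $\gamma<1$, then so is $\rho$. Finitely many applications of (R) thus give $v\in C^1(\Omega_\ep)$, and hence $\rho\in C^1(\Omega_\ep)$.
\end{proof}

\section{The reduced functional}

For $a$ in the interior of $K$, let $v,c,\rho$ be given by Proposition~\ref{reduction}, and define the $C^1$ function
\[
 \J_\ep(a)=\frac12\int\rho v-\frac1{q+1}\int v_+^{q+1}.
\]
A dot denotes the derivative in a direction $\dot a=(\dot\xi,\dot\Lambda)$. Since $v=G_\ep\rho$ and $G_\ep$ is symmetric, the derivative of $\frac12\int\rho v$ is $\int\rho\dot v$. Since $\int v\zeta_{ik}$ does not depend on $a$, we get
\begin{equation}\label{envelope}
 \dot\J_\ep=\int(\rho-v_+^q)\,\dot v=\sum_{i,k}c_{ik}\int\zeta_{ik}\,\dot v=-\sum_{i,k}c_{ik}\int v\,\dot\zeta_{ik}.
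\end{equation}
The derivative $\dot v$ has disappeared, and we never need to estimate it.

\begin{lemma}\label{multipliers}
For small $\ep$, if $\nabla\J_\ep(a)=0$ then $c=0$.
\end{lemma}

\begin{proof}
Use $(\xi',\lambda)$ as coordinates. Fix $i$, and write $\partial_0=\partial/\partial\lambda_i$ and $\partial_l=\partial/\partial\xi'_{il}$ for $1\le l\le n$. We have $v=w_i+O(\ep)$ on the support of $\zeta_{ik}$, and $\int w_i\zeta_{ik}$ is constant. So \eqref{envelope} gives
\[
 \partial_l\J_\ep=\sum_kc_{ik}\Big(\int\zeta_{ik}\,\partial_lw_i+O(\ep)\Big)=-\frac1{\lambda_i}\sum_kc_{ik}\Big(\int\zeta_kz_l+O(\ep)\Big).
\]
The matrix on the right is invertible.
\end{proof}

For a vector field $Y$, a function $f$ and a kernel $N(x,y)$, put
\[
 D_Yf=Y\cdot\nabla f+\frac{\divr Y}{p+1}\,f,\qquad N_Y=(D_Y^{(x)}+D_Y^{(y)})N,
\]
where the superscript indicates the variable on which $D_Y$ acts. As $\frac1{p+1}=\frac\nu{2n}$,
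\begin{equation}\label{deformation}
 \Ga_Y(x,y)=\nu\,\Ga(x-y)\Big[\frac{\divr Y(x)+\divr Y(y)}{2n}-\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\Big].
\end{equation}
Given $a$ and $\dot a$, we choose
\[
 Y(x)=\sum_i\chi(x-\xi_i)\Big[\dot\xi_i+\frac{\dot\lambda_i}{\lambda_i}(x-\xi_i)\Big],
\]
where $\chi\in C_c^\infty(B(0,2r))$ is a fixed function equal to $1$ on $B(0,r)$. Then
\begin{equation}\label{field}
 Y(\xi_i)=\dot\xi_i,\qquad \frac{\divr Y}{p+1}=\frac\nu2\frac{\dot\lambda_i}{\lambda_i}=\frac{\dot\Lambda_i}{\Lambda_i}\ \text{ in }B(\xi_i,r),\qquad \Ga_Y=0\ \text{ in }B(\xi_i,r)^2 .
\end{equation}

\begin{proposition}\label{pohozaev}
We have the identity
\begin{equation}\label{exact}
\begin{split}
 \frac{\dot\J_\ep}{\ep}={}&-\frac12\iint G_Y(\mu x,\mu y)\,\rho(x)\rho(y)\di x\di y\\
 &\pm\frac1{(p+1)(q+1)}\int(\divr Y)(\mu x)\,v_+^{q+1}(x)\di x .
\end{split}
\end{equation}
\end{proposition}

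\begin{proof}
Let $X(x)=\mu^{-1}Y(\mu x)$, a smooth field with compact support in $\Omega_\ep$. In $B_i$ it equals $\dot\xi_i'+(\dot\lambda_i/\lambda_i)(x-\xi_i')$. Differentiating the definition of $\zeta_{ik}$, we find
\[
 \dot\zeta_{ik}=-\divr(X\zeta_{ik})+\frac{\divr X}{p+1}\,\zeta_{ik}=D_X^*\zeta_{ik},
\]
where $D_X^*$ is the formal adjoint of $D_X$. So \eqref{envelope} becomes
\[
 \dot\J_\ep=-\int(c\cdot\zeta)\,D_Xv=-\int\rho\,D_Xv+\int v_+^q\,D_Xv .
\]
An integration by parts gives
\[
 \int v_+^q\,D_Xv=\Big(\frac1{p+1}-\frac1{q+1}\Big)\int(\divr X)\,v_+^{q+1},
\]
which is $\ep$ times the last term of \eqref{exact}. Since $(G_\ep)_X(x,y)=\ep\,G_Y(\mu x,\mu y)$, it remains to prove that
\begin{equation}\label{symmetrize}
 2\int\rho\,D_X(N\rho)=\iint N_X(x,y)\,\rho(x)\rho(y)\di x\di y
\end{equation}
for $N=G_\ep$.

For $N=H(\mu\,\cdot,\mu\,\cdot)$, identity \eqref{symmetrize} follows by differentiating under the integral sign (Lemma~\ref{green}) and using symmetry. The same holds for the smooth kernel $N=\Ga^\tau=a_{n,s}(\tau^2+|x-y|^2)^{-\nu/2}$. In this case the left side equals $2\int(D_X^*\rho)\,\Ga^\tau\rho$, where $D_X^*\rho$ is bounded because $\rho\in C^1(\Omega_\ep)$. On the right side, $|(\Ga^\tau)_X|\le C\Ga$ because $X$ is Lipschitz. Letting $\tau\to0$ gives \eqref{symmetrize} for $\Ga$, and hence for $G_\ep$.
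\end{proof}

\begin{proposition}\label{gradient}
As $\ep\to0$, $(\omega\ep)^{-1}\nabla\J_\ep\to\nabla\Psi$ uniformly in the interior of $K$.
\end{proposition}

\begin{proof}
It suffices to pass to the limit in \eqref{exact} along sequences for which $a$ and the unit vector $\dot a$ converge. We use the same letters for their limits.

By \eqref{deformation} and Lemma~\ref{green}, $|G_Y|\le C\Ga$ in $\Omega\times\Omega$. Thus $\int_{\Omega_\ep}|G_Y(\mu x,\mu y)|\di x\le C\mu^{-n}$ for every $y\in\Omega_\ep$. By \eqref{decay} and \eqref{size}, $\int|\rho|\le C$, and $|\rho|+v_+^{q+1}\le C\ep^p$ outside $\bigcup_iB_i$. So in both integrals of \eqref{exact}, the region where a variable lies outside $\bigcup_iB_i$ contributes
\[
 O(\ep^p\mu^{-n})=O(\mu^{2s}).
\]

On $B(\xi_i,r)\times B(\xi_j,r)$ the kernel $G_Y$ is bounded and continuous. This is clear for $i\ne j$. For $i=j$ we have $G_Y=-H_Y$ by \eqref{field}. Pointwise,
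\[
 \rho(\xi_i'+\cdot)\to w_{\lambda_i,0}^p,\qquad v_+^{q+1}(\xi_i'+\cdot)\to w_{\lambda_i,0}^{p+1}.
\]
On $B(0,r/\mu)$ these functions are dominated by $Cw^p$ and $Cw^{p+1}$, by \eqref{decay} and \eqref{dominant}. Moreover,
\[
 \int w_{\lambda_i,0}^p=\lambda_i^{\nu/2}\int w^p=\sqrt\omega\,\Lambda_i,\qquad\int w_{\lambda_i,0}^{p+1}=(p+1)\,\omega .
\]
Dominated convergence and \eqref{field} therefore give
\[
 \frac{\dot\J_\ep}{\omega\ep}\longrightarrow\frac12\sum_iH_Y(\xi_i,\xi_i)\Lambda_i^2-\sum_{i<j}G_Y(\xi_i,\xi_j)\Lambda_i\Lambda_j\pm\sum_i\frac{\dot\Lambda_i}{\Lambda_i}.
\]
By \eqref{field} again, $G_Y(\xi_i,\xi_j)\Lambda_i\Lambda_j$ is the derivative of $G(\xi_i,\xi_j)\Lambda_i\Lambda_j$ in the direction $\dot a$, and the same holds for $H$. So the limit is $\dot\Psi$.
\end{proof}

\section{Proof of the main results}

\subsection{Multiple bubble solutions}

\begin{proof}[Proof of Theorem~\ref{main}]
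Cover $\overline\A$ by finitely many open balls whose closures lie in $\U$. Let $O$ be their union, and take $K=\overline O$. Two points in the same component of $O$ can be joined in $O$ by a path of bounded length. So, by Proposition~\ref{gradient}, we can subtract from $(\omega\ep)^{-1}\J_\ep$ a constant on each component and obtain functions $\Phi_\ep$ with
\[
 \Phi_\ep\to\Psi,\qquad\nabla\Phi_\ep\to\nabla\Psi\qquad\text{uniformly in }O.
\]
Multiplying $\Phi_\ep-\Psi$ by a fixed cutoff extends $\Phi_\ep$ to $\U$ without changing it near $\overline\A$.

By Definition~\ref{stable}, for each small $d>0$ and all sufficiently small $\ep$, the function $\J_\ep$ has a critical point within distance $d$ of $\A$. Hence we can choose critical points $a_\ep$ with $\dist(a_\ep,\A)\to0$. At these points $c=0$ by Lemma~\ref{multipliers}. Thus $v=G_\ep(v_+^q)$ and $v=W+O(\ep)$, and \eqref{scaling} defines a solution $u_\ep$ of \eqref{problem}. Finally,
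\[
 \mu^{-2s/(q-1)}=\ep^{-1/2}\big(1+O(\ep|\log\ep|)\big),\qquad \ep^{-1/2}w_i(x/\mu)=w_{\mu\lambda_i,\xi_i}(x).
\]
Since $W$ is bounded and $\mu\lambda_i=\delta_{i\ep}$, this gives \eqref{profile}.
\end{proof}

\subsection{The subcritical case, one-bubble solutions}

\begin{proof}[Proof of Corollary~\ref{onebubble}]
By \eqref{Hformulas}, $H(\xi,\xi)$ is positive. It also tends to infinity as $\xi\to\xi_0\in\partial\Omega$. In the spectral case this follows from Fatou's lemma, since $e(t,\xi,\xi)\to(4\pi t)^{-n/2}$. In the restricted case it holds because $P_\xi$ concentrates at $\xi_0$. Now
\[
 \Psi(\xi,\Lambda)=\tfrac12H(\xi,\xi)\Lambda^2-\log\Lambda,\qquad\min_{\Lambda>0}\Psi(\xi,\Lambda)=\tfrac12+\tfrac12\log H(\xi,\xi).
\]
So the sublevel sets of $\Psi$ are compact. The set $\A$ of its absolute minima is compact and nonempty, and it projects onto the set of absolute minima of the Robin function. For small $d$, any $\Phi$ uniformly close to $\Psi$ attains its minimum over $\{\dist(\cdot,\A)\le d\}$ at a point with $\dist(\cdot,\A)<d$. Hence $\A$ is stable, and Theorem~\ref{main} applies.
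\end{proof}

\end{document}
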